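\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}

\title{Online Resource Sharing: A Short Proof of the $2-\sqrt2$ Guarantee\\ via Per-Round Accounting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider agents who share a resource through repeated first-price auctions with artificial currency. Lin, Hall, Fikioris, Banerjee and Tardos proved that an agent who bids uniformly on $[0,1+\sqrt2]$ in her most valuable rounds obtains a $2-\sqrt2-O(\sqrt{\log T/T})$ fraction of her ideal utility over $T$ rounds, whatever the others do.

We give a short, self-contained proof of this theorem. It uses two per-round inequalities and the fact that variances of uncorrelated variables add. The main observation is that the harder case, in which the agent runs out of budget, can be settled without looking at the opposing bids or at the time when she runs out. The proof also removes the logarithm: an agent with fair share $\alpha$ obtains at least a $2-\sqrt2-3/\sqrt{\alpha T}$ fraction of her ideal utility.
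\end{abstract}

\section{Introduction}

A telescope or a computing cluster is often shared by groups whose needs change from day to day and who cannot be charged money. One way to run such a facility is to hand out tokens in proportion to each group's \emph{fair share} and to auction every time slot for tokens. A group then wants to know how much it can secure when it cannot predict the others.

Gorokh, Banerjee and Iyer \cite{GBI21} measure this against the agent's \emph{ideal utility}, which is what she would get from her favorite $\alpha$ fraction of the rounds when her fair share is $\alpha$. They show that she can secure about half of it. Lin, Hall, Fikioris, Banerjee and Tardos \cite{LHFBT25} raise the fraction to $2-\sqrt2\approx0.59$ with a strategy called \emph{Randomized Robust Bidding} (RRB), which places a uniformly random bid in each of those favorite rounds.

\paragraph{Our results}
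We give a simpler proof of the main theorem of \cite{LHFBT25}, for the same mechanism and strategy, for every value distribution, and against adaptive and colluding opponents (Theorem~\ref{thm:main}). The error term improves from $O(\sqrt{\log T/T})$ to an explicit $3/\sqrt{\alpha T}$.

The original proof applies the Azuma--Hoeffding inequality to three martingales, two of them stopped when the agent's budget runs out. Most of the work concerns the event that this happens early. There the proof bounds the sum of the squared opposing bids in terms of the stopping time, passes to the sum of the bids by Cauchy--Schwarz, splits into two further cases, and minimizes a nonlinear function of the stopping time.

We replace that whole analysis by the inequality $x\le1+(x-1)^+$: a win costs at most one token plus the excess of the bid over $1$. The excesses of all the agent's draws, winning or not, are i.i.d., and the opponents have no influence on them. So an agent who has spent her budget has won often. If instead her budget lasts, a second inequality charges her losses to the opponents' budget. No stopped process, exponential tail bound or optimization is needed.

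\paragraph{Related Work}
Repeated allocation without money goes back to \cite{JS07,GCR09}. Guarantees against arbitrary opponents, relative to ideal utility, begin with the factor $1/2$ of \cite{GBI21}. It was later obtained for reusable resources \cite{BFT23}, with an $O(\sqrt T)$ loss in total utility, and for dynamic max-min fairness \cite{FBT23}.

Larger factors than $2-\sqrt2$ are now known. The competitive subsidy mechanism of \cite{LFBT26} achieves $5/8$. Cs\'oka obtains a ``fair-floor'' guarantee, first with a different mechanism \cite{Cso25} and then in the first-price auction, using bids that depend on the current budget share and the remaining horizon \cite{Cso26}. As noted in \cite{LOFBT26}, this implies the optimal worst-case fraction of ideal utility, which tends to $1-1/e$. These results concern other mechanisms or other strategies, and do not give the guarantee for RRB. The only earlier proof of that guarantee that we know is the one in \cite{LHFBT25}.

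Several of our ingredients are borrowed. The strategy, its constant, and the idea of Lemma~\ref{lem:wins} are from \cite{LHFBT25}. Treating the two budgets separately, and charging blocked rounds to the opponents' budget, is the approach of \cite{BFT23,LHFBT25,LFBT26}. We carry out the charging by inverse probability weighting \cite{HT52}. Splitting a quantity into a threshold and an excess is familiar from prophet inequalities \cite{SC84}. Our contribution is to apply this split to the agent's payments, and to arrange both cases so that a variance bound finishes the proof. No result of these papers is assumed below.

\section{Preliminaries}

\subsection{Model and Ideal Utility}

One indivisible item is available in each round $t=1,\dots,T$. The agents have fair shares that sum to $1$. We fix one of them, \emph{the agent}, with share $\alpha>0$. (With share $0$ her ideal utility is $0$ and there is nothing to prove.) Her private values $V[t]\ge0$ are i.i.d.\ with distribution $\mathcal F$ and independent of the other agents' values. If $W[t]$ indicates that she gets the item in round $t$, her utility in that round is $U[t]=V[t]W[t]$.

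Her \emph{ideal utility} is
\[
v^\star=\max\bigl\{\E[V\rho(V)]\;:\;\rho:[0,\infty)\to[0,1],\ \E[\rho(V)]\le\alpha\bigr\},\qquad V\sim\mathcal F.
\]
The maximum is attained by the rule $\rho^\star$ that selects the top $\alpha$-quantile of $\mathcal F$, randomizing at the cutoff so that $\E[\rho^\star(V)]=\alpha$.

\begin{definition}
A policy is \emph{$\beta$-robust} if it achieves $\sum_{t=1}^T\E[U[t]]\ge\beta v^\star T$ against every joint strategy of the other agents.\footnote{Values need not be bounded. If $v^\star=\infty$, our proof gives infinite expected utility whenever the factor in Theorem~\ref{thm:main} is positive.}
\end{definition}

\subsection{Pseudo-market mechanism}

Every agent starts with $T$ times her fair share in tokens. In each round the agents simultaneously submit nonnegative bids within their remaining budgets. A highest bidder gets the item and pays her bid, and the others pay nothing. The tie-breaking rule is arbitrary. We write $B[t]$ for the agent's budget at the start of round $t$ and $P[t]$ for her payment, so that $B[1]=\alpha T$ and $B[t+1]=B[t]-P[t]$.

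\subsection{The other agents as one adversary}

We call the other agents together \emph{the adversary}. Let $b'[t]$ be their highest bid and $P'[t]$ their total payment in round $t$. Their budgets give
\begin{equation}\label{eq:advbudget}
\sum_{t=1}^T P'[t]\le(1-\alpha)T.
\end{equation}
The bid $b'[t]$ may be randomized and may depend on everything that happened in earlier rounds. The agent's value and random draws in round $t$ are independent of the pair consisting of that history and $b'[t]$. We write $\E_t$ for expectation conditioned on this pair.

\section{Robust Strategy Lower Bound of \texorpdfstring{$2-\sqrt2$}{2 - sqrt 2}}

In this section we first reduce the problem to counting wins. We then state the strategy and its guarantee, and prove the guarantee.

\subsection{Reduction to counting wins}

In every round, let the agent draw $\hat V[t]\sim\mathrm{Bernoulli}(\rho^\star(V[t]))$, and call the round \emph{wanted} if $\hat V[t]=1$. A round is wanted with probability $\alpha$, and $\E[V[t]\mid\hat V[t]=1]=v^\star/\alpha$. Let $N[t]=\hat V[t]W[t]$, so that $N=\sum_tN[t]$ is the number of wanted rounds she wins.

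\begin{lemma}\label{lem:wins}
If the agent's policy uses her values only through the indicators $\hat V[t]$, then
\[
\sum_{t=1}^T\E[U[t]]\ge\frac{v^\star}{\alpha}\,\E[N].
\]
\end{lemma}

\begin{proof}
Given $\hat V[t]=1$, the outcome $W[t]$ is independent of $V[t]$. Hence
$\E[U[t]]\ge\E[V[t]N[t]]=\frac{v^\star}{\alpha}\E[N[t]]$. Sum over $t$.
\end{proof}

\subsection{The Randomized Robust Bidding strategy}

\begin{tcolorbox}[colback=white]
\textbf{Randomized Robust Bidding (RRB)} \cite{LHFBT25}\\
In round $t$, draw an independent $r[t]\sim\mathrm{Uniform}([0,\bar b])$ and set $x[t]=\hat V[t]\,r[t]$. Bid $x[t]$ if $B[t]\ge\bar b$, and bid $0$ otherwise.
\end{tcolorbox}

We draw $x[t]$ even after the agent has stopped bidding, so $x[1],\dots,x[T]$ are i.i.d.

\begin{theorem}\label{thm:main}
For every value distribution $\mathcal F$, share $\alpha\in(0,1]$ and horizon $T$, RRB with $\bar b=1+\sqrt2$ is $\beta$-robust for
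\[
\beta=2-\sqrt2-\frac{3}{\sqrt{\alpha T}}.
\]
\end{theorem}

This implies Theorem~1 of \cite{LHFBT25}, whose error term is $O(\sqrt{\log T/T})$ with a constant that depends on $\alpha$. Some dependence on $\alpha$ is unavoidable, since RRB always bids $0$ when $\alpha T<\bar b$.

The proof also explains the choice of $\bar b$. The agent hopes for $\alpha T$ wins. If her budget runs out, the fraction she misses is essentially at most her mean excess over $1$ in a wanted round, $(\bar b-1)^2/(2\bar b)$. If her budget lasts, the fraction she misses is essentially at most what the adversary can afford to block, $1/\bar b$. The two agree when $(\bar b-1)^2=2$, and then $1-1/\bar b=2-\sqrt2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We bound $N$ from below by one sum $S$ when the budget runs out, and by another sum $D$ when it lasts. Both sums are defined on every outcome, and we never condition on which case occurs.

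\medskip\noindent\emph{The agent's budget.}
Define the \emph{excess} $S[t]=(x[t]-1)^+$ and let $S=\sum_tS[t]$. Then
\[
0\le S[t]\le\sqrt2,\qquad \E_t[S[t]]=\alpha\,\frac{(\bar b-1)^2}{2\bar b}=\frac{\alpha}{\bar b}.
\]
The agent pays only when she wins a wanted round, and then she pays at most $x[t]\le1+S[t]$. So in every round
\[
P[t]\le N[t]+S[t].
\]
If $B[T]<\bar b$, she has paid more than $\alpha T-\bar b$ in total. Summing over $t$ gives
\begin{equation}\label{eq:out}
N\ge\alpha T-\bar b-S\qquad\text{if }B[T]<\bar b.
\end{equation}

\medskip\noindent\emph{The adversary's budget.}
Suppose first that $\alpha<1$, and let $q[t]=\min\{1,b'[t]/\bar b\}$. Given the history and $b'[t]$, the event $x[t]>b'[t]$ has probability $\alpha-\alpha q[t]$. We make up the missing $\alpha q[t]$ by giving partial credit when this event fails. Define the \emph{score}
\[
D[t]=\begin{cases}
1&\text{if }x[t]>b'[t],\\[4pt]
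\dfrac{\alpha q[t]}{1-\alpha+\alpha q[t]}&\text{otherwise,}
\end{cases}
\]
and let $D=\sum_tD[t]$. The denominator is the conditional probability of the second case, so
\[
0\le D[t]\le1,\qquad \E_t[D[t]]=(\alpha-\alpha q[t])+\alpha q[t]=\alpha.
\]
Consider a round with $B[t]\ge\bar b$, in which the agent bids $x[t]$. In the first case $N[t]=1$. In the second case $P'[t]=b'[t]\ge\bar b\,q[t]$, unless there is a tie at a positive bid, which has probability zero. So, almost surely, in every such round
\[
D[t]\le N[t]+\frac{\alpha}{(1-\alpha)\bar b}\,P'[t].
\]
If $B[T]\ge\bar b$, this applies to all $T$ rounds. Summing and using \eqref{eq:advbudget} gives
\begin{equation}\label{eq:lasts}
N\ge D-\frac{\alpha T}{\bar b}\qquad\text{if }B[T]\ge\bar b.
\end{equation}
For $\alpha=1$, set $D[t]=1$. The adversary then has no tokens, so almost surely $N=T$ if $B[T]\ge\bar b$, and \eqref{eq:lasts} holds again.

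\medskip\noindent\emph{Taking expectations.}
We have $\E[S]=\alpha T/\bar b$ and $\E[D]=\alpha T$. Whichever of \eqref{eq:out} and \eqref{eq:lasts} applies, almost surely
\begin{equation}\label{eq:both}
N\ge\Bigl(1-\frac1{\bar b}\Bigr)\alpha T-\bar b-\bigl|S-\E[S]\bigr|-\bigl|D-\E[D]\bigr|.
\end{equation}
Within each of the two sums, every term has constant conditional mean given the earlier terms, so the terms are uncorrelated. Their second moments satisfy
\[
\E[S[t]^2]\le\sqrt2\,\E[S[t]]\le\alpha,\qquad \E[D[t]^2]\le\E[D[t]]=\alpha.
\]
Thus $S$ and $D$ have variance at most $\alpha T$, and each absolute value in \eqref{eq:both} has expectation at most $\sqrt{\alpha T}$. Therefore
\[
\E[N]\ge(2-\sqrt2)\,\alpha T-\bar b-2\sqrt{\alpha T}.
\]
If $\sqrt{\alpha T}<3$, then $\beta<0$ and the theorem is trivial. Otherwise $\bar b\le\sqrt{\alpha T}$, so $\E[N]\ge\beta\alpha T$, and Lemma~\ref{lem:wins} completes the proof.
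\end{proof}

\end{document}
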